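\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ep}{\epsilon}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{The number of solutions of the Ramanujan--Nagell equation with two primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D>0$ and let $p,q$ be primes not dividing $D$. We prove that $x^2+D=2^sp^kq^l$, $s\in\{0,2\}$, holds for at most $24$ integers $x\geq0$. The previous bound was $63$. Apart from finitely many triples $(D,p,q)$, and in particular whenever $D>10^{5000}$, there are at most seven such $x$. The bound seven is attained in this range.
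\end{abstract}

\section{Introduction}

Nagell \cite{Nag} confirmed Ramanujan's conjecture that $x^2+7$ is a power of $2$ for exactly five positive integers $x$. After the work of Ap\'ery \cite{Ape}, Beukers \cite{Beu} and many others, the number of solutions of $x^2+D=2^sp^k$ was determined by Bugeaud and Shorey \cite{BS}, by means of the primitive divisor theorem of Bilu, Hanrot and Voutier \cite{BHV}. Le and Soydan \cite{LS} survey these results.

Much less is known for two primes. Let $D$ be a positive integer and $p<q$ primes not dividing $D$, and consider
\begin{equation}\label{eq0}
x^2+D=2^sp^kq^l,\qquad x,k,l\geq0,\quad s\in\{0,2\}.
\end{equation}
A general theorem of Evertse \cite{Eve} gives an absolute bound for the number of solutions, namely $3\times7^{14}$ for $s=0$. Yamada \cite{Yam} used the hypergeometric method and a computer search to obtain the bound $63$ for (\ref{eq0}). This is still the bound quoted in \cite{LS} and in the recent paper of Ghadermarzi \cite{Gha}, who estimates the exponents when $D$ is a variable power of a third prime.

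By a \emph{solution} we mean a value of $x$. It determines $(s,k,l)$ if $p$ is odd, and gives at most two such triples if $p=2$.

\begin{thm}\label{thm1}
Equation (\ref{eq0}) has at most $24$ solutions. It has at most $14$ solutions if $D>5\cdot10^8$ or $q>2\cdot10^{16}$.
\end{thm}

\begin{thm}\label{thm2}
If $D>10^{5000}$, then (\ref{eq0}) has at most seven solutions, and this bound is attained. Moreover, the triples $(D,p,q)$ with more than seven solutions are finite in number and effectively bounded.
\end{thm}

We have not determined the maximum over all triples. For $(D,p,q)=(11,3,5)$ there are the fourteen solutions
\[
x=1,2,3,4,5,7,8,13,17,23,31,58,67,433,
\]
so the maximum lies between $14$ and $24$. We expect that it is $14$, and Theorem \ref{thm1} reduces this to an explicit finite set of triples.

We use neither hypergeometric functions nor a computer search. To each solution we attach a point of a lattice in $\BR^3$, of covolume $V$. This is a geometric form of the relation between the arguments of three numbers $x+\sqrt{-D}$ used in \cite[Section 4]{Yam}; the lattice of exponents also appears in \cite{Gha}. We combine it with Pell equations, in the tradition of St\o rmer \cite{Sto}, and with Erd\H{o}s' device of discarding the term that contains the highest power of each prime.

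We shall see that it is enough to treat the case where
\begin{equation}\label{A}
D\equiv0,3\pmod4,\quad D\neq4,\quad\text{and $p,q$ split in $\BQ(\sqrt{-D})$.}
\end{equation}
Put $T=5350$ and $H=10^{15}V\log V$. For a solution $x$ put $t=\sqrt{(x^2+D)/D}$. We call it \emph{small} if $t\leq T$, \emph{middle} if $T<t\leq H^2/5$, and \emph{large} if $t>H^2/5$. The detailed form of Theorem \ref{thm1} is as follows.

\begin{thm}\label{thm3}
Assume (\ref{A}).
\begin{itemize}
\item[(i)] There are at most four large solutions.
\item[(ii)] If $V\leq10^8$, then there are at most four middle solutions.
\item[(iii)] If $V>10^8$, then at most seven solutions are not large.
\item[(iv)] There are at most $16$ small solutions, and at most six if $D>5\cdot10^8$ or $q>2\cdot10^{16}$.
\end{itemize}
\end{thm}

Section 2 introduces the lattice, and Section 3 gives a gap principle for solutions lying in one plane. In Section 4 we combine it with a lower bound for linear forms in logarithms to prove (i)--(iii). In Section 5 we show that all solutions but one lie in three binary recurrences, however many prime factors $D$ has, and use this to count the small solutions. The proofs are completed in Section 6.

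\section{Reductions and the lattice of solutions}

We quote two known results. The first concerns one prime (\cite{BS}; see also \cite[Section 2.1]{LS}). Let $r\nmid D$ be an odd prime. In positive integers $x,k$, the equation $x^2+D=r^k$ has at most two solutions. For odd $D$, each of $x^2+D=2r^k$ and $x^2+D=4r^k$ has at most three, and $x^2+D=2^{k+2}$ has at most five. Adding the solutions with $k=0$, we obtain the following.

\begin{lem}\label{one}
For a prime $r\nmid D$, the equation $x^2+D=2^sr^k$ has at most six solutions with $s\in\{0,2\}$. If $rD$ is odd, it has at most seven with $s\in\{0,1\}$.
\end{lem}

For the second, let $\beta,\beta'$ be algebraic integers whose sum and product are nonzero coprime rational integers and whose quotient is not a root of unity. Put $w_n=(\beta^n-\beta'^n)/(\beta-\beta')$. A \emph{primitive divisor} of $w_n$ is a prime dividing $w_n$ but not $(\beta-\beta')^2w_1\cdots w_{n-1}$. It is odd if $n\geq4$.

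\begin{lem}[\cite{BHV}, \cite{Vou}]\label{bhv}
Let $n\geq5$, $n\neq6$, and suppose that $w_n$ has no primitive divisor. Then $n\in\{5,7,8,10,12,13,18,30\}$. Moreover, either $-1364\leq(\beta-\beta')^2<0$, or $(\beta-\beta')^2=5$ and $n\in\{5,12\}$.
\end{lem}

\begin{lem}\label{red}
It suffices to prove the upper bounds and the finiteness statement of Theorems \ref{thm1} and \ref{thm2} under the assumption (\ref{A}).
\end{lem}
\begin{proof}
An odd prime $r\nmid D$ which does not split cannot divide $x^2+D$. If $p=2$ does not split, then the $2$-part of $x^2+D$ lies in $\{1,2\}$ for all $x$ or in $\{1,4\}$ for all $x$. In these cases Lemma \ref{one} gives at most seven solutions. If both primes split and $D\equiv1,2\pmod4$, then $p$ is odd and $s=0$, and we replace $(D,x)$ by $(4D,2x)$.

There remains $D=4$, with $p\equiv q\equiv1\pmod4$. Write $x^2+4=dy^2$ with $d\mid pq$. If $d=1$, then $x=0$. Otherwise $(x+y\sqrt d)/2=\beta^n$, where $n>0$ is odd and $\beta=(x_1+y_1\sqrt d)/2$ is the fundamental unit, of norm $-1$. Thus $w_n\mid y$. For $n\geq3$ the number $w_n$ has an odd primitive divisor, unless $d=5$ and $n\in\{3,5\}$. This follows from Lemma \ref{bhv} and from $w_3=x_1^2+1$. Such a divisor is one of $p,q$ and does not divide $d$. Hence there are at most $1+2+2+1=6$ solutions if $p\neq5$, and at most eight if $p=5$. If there are eight, then $5$ occurs as a primitive divisor for $d=q$. Its index divides $4$ or $6$, so it is $3$, and $x_1^2+1$ has the form $5^i$ or $2\cdot5^i$. Then $x_1\in\{2,3,7\}$ (see \cite[Section 2.1]{LS}), and so $q\leq53$.
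\end{proof}

From now on we assume (\ref{A}). In particular $x>0$. Let $\OO$ be the order of discriminant $-D$, and fix primes $\mathfrak p,\mathfrak q$ of $\OO$ above $p,q$. Consider the elements $\alpha\in\OO$ which have norm of the form $p^kq^l$ and are divisible by neither $p$ nor $q$. Put
\[
v(\alpha)=\bigl(\ord_{\mathfrak p}(\alpha/\bar\alpha)\log p,\ \ord_{\mathfrak q}(\alpha/\bar\alpha)\log q\bigr)=(\pm k\log p,\pm l\log q).
\]
For $v\in\BR^2$ let $v^{(p)},v^{(q)}$ be the absolute values of its coordinates, and let $|v|=v^{(p)}+v^{(q)}$. Thus $|v(\alpha)|=\log(\alpha\bar\alpha)$.

These elements form a group under multiplication followed by removal of the powers of $p$ and $q$ dividing the product. Hence the points $(v(\alpha),\phi)$, where $\phi$ runs over all arguments of $\alpha$, form a lattice $\Lm\subset\BR^3$. Its projection $L\subset\BR^2$ has index at most the class number of $\OO$ in $\BZ\log p\times\BZ\log q$. The covolume of $\Lm$ is
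\[
V=\pi\det L\quad(D\neq3),\qquad V=\tfrac\pi3\det L\quad(D=3).
\]
Every $\alpha\neq\pm1$ has imaginary part at least $\sqrt D/2$ in absolute value. Therefore
\begin{equation}\label{basic}
|v|\geq\log(D/4)-2\log|\sin\phi|\qquad\text{for }0\neq(v,\phi)\in\Lm,\ |\phi|<\pi.
\end{equation}

Let $\lm_1\leq\lm_2$ be the successive minima of $L$. Then $\lm_1\geq\max\{\log2,\log(D/4)\}$, and $\det L\leq\lm_1\lm_2\leq2\det L$ by Minkowski's second theorem. For $D=3$ we have $\lm_1=\log p$, $\lm_2=\log q$ and $\det L=\lm_1\lm_2$. In all cases
\begin{equation}\label{V}
V>5.2,\qquad\log D\leq\log4+\sqrt{2V/\pi}.
\end{equation}
The second inequality is immediate. For the first, note that $p\geq7$ and $q\geq13$ if $D=3$. For $D\ne3$ we have $\det L\geq\log p\log q>1.66$ unless $p=2$ and $q\leq7$. In that case (\ref{A}) forces $D\geq23$, so that $\lm_1>\log4$ and $\det L\geq3\log2\log3$.

To a solution $x$ we attach $\alpha=b(x+\sqrt{-D})/2$, where $b=1$ if $4\mid x^2+D$ and $b=2$ if $x^2+D$ is odd. We write
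\[
N=\alpha\bar\alpha,\quad m=\log(x^2+D),\quad\theta=\arg\alpha\in(0,\tfrac\pi2),\quad\xi=(v,\theta)=(v(\alpha),\theta).
\]
Subscripts on $x$ are carried over to all these quantities. We have
\begin{equation}\label{sin}
\sin\theta=\frac1t=\frac{b\sqrt D}{2\sqrt N},\qquad m=\log D+2\log t,\qquad m-\log4\leq|v|\leq m.
\end{equation}
By (\ref{basic}), every nonzero $(v',\phi)\in\Lm$ satisfies
\begin{equation}\label{low}
|v'|\geq\begin{cases}
m-\log16&\text{if }|\phi|\leq2\theta,\\
m-\log4&\text{if }|\phi|\leq\theta,\\
m-0.6&\text{if }|\phi|\leq\frac23\theta\text{ and }t>T.
\end{cases}
\end{equation}
If $t>T$, then $m>18.2$ and $1<\theta t<1+10^{-8}$, and (\ref{low}) shows that $\xi$ is a primitive point of $\Lm$. So no two solutions with $t>T$ have proportional points. Finally, if $D\neq3$, distinct solutions give distinct pairs $\pm v\neq0$.

\section{A gap principle for coplanar solutions}

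We begin with a standard observation in the manner of Minkowski.

\begin{lem}\label{mod3}
Let $K$ be a convex set, symmetric about $0$, in the plane of a lattice $\Pi$ of rank two. Suppose that the points of $K\cap\Pi$ are pairwise incongruent modulo $3\Pi$. Then $K$ contains at most four pairs of opposite nonzero points of $\Pi$. If there are three pairs, they are $\pm\eta,\pm\zeta,\pm(\eta+\zeta)$ for a basis $\eta,\zeta$ of $\Pi$. If there are four, they are $\pm\eta,\pm\zeta,\pm(\eta+\zeta),\pm(\eta-\zeta)$ for such a basis.
\end{lem}
\begin{proof}
There are at most nine points. The nonzero ones are primitive, since $2\eta\equiv-\eta$. Two points which are consecutive in angular order span with $0$ a triangle without further lattice points, so they form a basis. Number the points in a half-plane in angular order and write $[ij]$ for their determinants. For three pairs, $[12]=[23]=[13]=1$. For four pairs, $[12]=[23]=[34]=[14]=1$ and $[13][24]=[12][34]+[14][23]=2$, so one of $[13],[24]$ equals $1$. The assertions follow.
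\end{proof}

We call solutions \emph{coplanar} if their points $\xi$ lie in a plane through the origin. In the next two lemmas, $x_1<\dots<x_n$ are solutions with $t_1>T$.

\begin{lem}\label{plane}
If $\theta_1m_n(m_n+2m_1)<V$, then $x_1,\dots,x_n$ are coplanar.
\end{lem}
\begin{proof}
For $i<j<h$, the determinant of $\xi_i,\xi_j,\xi_h$ is an integral multiple of $V$. Its absolute value is at most
\[
\theta_im_jm_h+\theta_jm_im_h+\theta_hm_im_j\leq\theta_im_n(m_n+2m_i).
\]
Both $\theta$ and $\theta m$ decrease as $t>T$ increases, so the determinant vanishes.
\end{proof}

\begin{lem}\label{gap}
Let $x_1,\dots,x_n$ be coplanar, $n\geq2$, and put $R=m_n/m_1$. Then $t_{n-1}\leq4.7Rt_1$. If $n=5$, then $R>\sqrt{t_1}/6$.
\end{lem}
\begin{proof}
Let $\Pi$ be the intersection of $\Lm$ with the plane, and let $[\ ,\ ]$ denote the determinant with respect to a basis of $\Pi$. There is a vector $(\omega,0)\neq0$ in the plane such that $\phi v'-\phi'v=[(v,\phi),(v',\phi')]\,\omega$ for any two vectors in the plane. In particular $[\xi_1,(\omega,0)]=\theta_1$.

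Put $h=m_1-\log4$. By (\ref{low}), the parallelogram with vertices $\pm(h/m_1)\xi_1$ and $\pm(h\omega/|\omega|,0)$ has no nonzero point of $\Pi$ in its interior. Minkowski's theorem gives $2h^2\theta_1/(m_1|\omega|)\leq4$, so that $|\omega|>0.426\,\theta_1m_1$. Hence, for $i<n$,
\begin{equation}\label{det}
1\leq|[\xi_i,\xi_n]|\leq\frac{2\theta_im_n}{|\omega|}\leq4.7R\,\frac{\theta_i}{\theta_1}.
\end{equation}
Since $t_i/t_1\leq\theta_1/\theta_i$, this proves the first assertion.

Now suppose that $n=5$ and $R\leq\sqrt{t_1}/6$. Then
\[
m_4\leq m_1+\log t_1+2\log(4.7/6)<\tfrac32m_1-1.
\]
Let $K$ be the convex hull of $\pm\xi_1,\dots,\pm\xi_4$. One third of the difference of two points of $K$ has $|\phi|\leq\frac23\theta_1$ and $|v|\leq\frac23m_4<m_1-0.6$. So Lemma \ref{mod3} applies, by (\ref{low}). Thus $\xi_1,\dots,\xi_4$ are, in some order, $\eta,\zeta,\eta+\zeta,\eta-\zeta$ for a basis $\eta,\zeta$ of $\Pi$, and $\xi_1=\eta+\zeta$. We use these points as subscripts.

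Comparing coordinates, we find $N_{\eta+\zeta}N_{\eta-\zeta}=\lcm(N_\eta,N_\zeta)^2$. Put $\mu=D/(4\lcm(N_\eta,N_\zeta))$. By (\ref{sin}), $\sin^2\theta_\eta=A\mu$ and $\sin^2\theta_\zeta=B\mu$ with positive integers $A,B$, and
\[
(A-B)\mu=\sin\theta_{\eta+\zeta}\sin\theta_{\eta-\zeta}=b_{\eta+\zeta}b_{\eta-\zeta}\,\mu.
\]
Therefore $A-B\in\{1,2,4\}$ and $\mu\geq1/(4t_1t_4)$. No divisor of $4$ is a difference of two positive squares, so $A/B$ is not the square of a rational number.

Write $\xi_5=i\eta+j\zeta$. By (\ref{det}),
\[
|i|\theta_\eta+|j|\theta_\zeta\leq9.4R\,\theta_\eta\theta_\zeta/\theta_1\leq2.35R\theta_1.
\]
Since $|i^2A-j^2B|\geq1$, it follows that
\[
|i\sin\theta_\eta+j\sin\theta_\zeta|\geq\frac{\mu}{2.35R\theta_1}\geq\frac1{44.2R^2t_1}.
\]
The number $\theta_5=i\theta_\eta+j\theta_\zeta$ differs from $i\sin\theta_\eta+j\sin\theta_\zeta$ by at most $2.35R\theta_1^3/6$. As $R\leq\sqrt{t_1}/6$, this is less than $0.002$ times the last bound. Hence $t_5\leq45R^2t_1$. Now
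\[
(R-1)m_1=2\log(t_5/t_1)\leq7.62+4(R-1),
\]
so that $R<1.54$ and
\[
m_4+m_5\leq2m_1+2\log(4.7\cdot45R^3)<2m_1+13.4<3(m_1-0.6).
\]
But $\xi_5$ is congruent modulo $3\Pi$ to one of the nine lattice points of $K$, and is different from it. One third of their difference contradicts (\ref{low}).
\end{proof}

\section{Linear forms in logarithms and the larger solutions}

We use Matveev's theorem \cite[Corollary 2.3]{Mat} in the following form. Let $\gamma_1,\dots,\gamma_n$ be nonzero elements of a quadratic field, with fixed nonzero logarithms. Let $A_j\geq\max\{2\mathrm h(\gamma_j),|\log\gamma_j|,0.16\}$, where $\mathrm h$ is the absolute logarithmic height. If $c_j$ are integers with $|c_j|\leq B$ and $\sum c_j\log\gamma_j\neq0$, then
\begin{equation}\label{mat}
\log\Bigl|\sum c_j\log\gamma_j\Bigr|>-2^{6n+22}\log(2e)\,A_1\cdots A_n\log(eB).
\end{equation}
For the elements $\alpha$ of Section 2 we have $2\mathrm h(\alpha/\bar\alpha)=|v(\alpha)|$.

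\begin{lem}\label{height}
Every solution satisfies $m<H$.
\end{lem}
\begin{proof}
Choose a basis $e_1,e_2$ of $L$ with $|e_j|=\lm_j$, and points $(e_j,\phi_j)\in\Lm$ with $|\phi_j|\leq\pi/2$. Write $v=n_1e_1+n_2e_2$. By Cramer's rule, $|n_j|\leq2m/\lm_j$. We have $\theta=n_1\phi_1+n_2\phi_2+n_0\pi/3$ with $n_0\in\BZ$. Thus
\[
6i\theta=3n_1(2i\phi_1)+3n_2(2i\phi_2)+2n_0(i\pi)
\]
is a linear form in three logarithms with coefficients at most $20m$ in absolute value. We take $A_j=\max\{\lm_j,\pi\}$ for $j=1,2$ and $A_3=\pi$. Each of $\pi^2$, $\pi\lm_2$, $\lm_1\lm_2$ is at most $3V$, so $A_1A_2\leq3V$. Since $6\theta\leq3\pi/t$, (\ref{V}) and (\ref{mat}) give
\[
m<3.6\cdot10^{13}\,V\log(55m).
\]
For $V>5.2$ this fails when $m\geq10^{15}V\log V$.
\end{proof}

Put $\tau=4\log H$. A solution which is not large satisfies
\begin{equation}\label{notlarge}
|v|\leq m\leq\log D+\tau-2\log5<\lm_1+\tau.
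\end{equation}

\begin{lem}\label{large}
The large solutions are coplanar, and there are at most four of them. If $V\leq10^8$, then there are at most four middle solutions.
\end{lem}
\begin{proof}
Let $x_1<\dots<x_n$ be large. As $\theta m$ is decreasing and $\log D+\tau<H/100$, Lemma \ref{height} gives
\[
\theta_1m_n(m_n+2m_1)<1.001\cdot\frac5{H^2}\cdot H\cdot1.02H<V.
\]
So these solutions are coplanar. Since $m_n<H<m_1\sqrt{t_1}/6$, Lemma \ref{gap} shows that $n\leq4$.

Suppose that $x_1<\dots<x_5$ are middle solutions. From (\ref{V}) and (\ref{notlarge}) we obtain
\[
m_5<\log D+135+4\log(V\log V)<64.4\sqrt V,\qquad\log D+2\log T<9\sqrt V;
\]
by monotonicity it suffices to check these at $V=5.2$. Hence
\[
\theta_1m_5(m_5+2m_1)<1.001\cdot64.4\cdot82.4\,V/T<V,
\]
and the five solutions are coplanar. If $V\leq10^8$, then, since $D\geq3$,
\[
m_5<\log D+220.4<12.19(\log D+17.16)<m_1\sqrt{t_1}/6.
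\]
This contradicts Lemma \ref{gap}.
\end{proof}

\begin{lem}\label{bigV}
Let $V>10^8$. Then at most seven solutions are not large. If also $D>1364$, then at most four are not large. If in this case there are four, then $\lm_2<\frac{25}{24}\lm_1$, and their vectors $v$ are, up to sign, $\eta,\zeta,\eta+\zeta,\eta-\zeta$ for a basis $\eta,\zeta$ of $L$.
\end{lem}
\begin{proof}
From $\lm_2\geq\sqrt{V/\pi}$ and $V>10^8$ we get $\tau<\lm_2/25$. Consider the solutions which are not large. If $D=3$, then (\ref{notlarge}) gives $m<\lm_2=\log q$, and Lemma \ref{one} applies. Let $D\neq3$.

If two of the vectors $v$ are independent, then $\lm_2<\lm_1+\tau$ by (\ref{notlarge}). Hence $\lm_2<\frac{25}{24}\lm_1$ and $\tau<\lm_1/24$. Lemma \ref{mod3} applies to $L$ and any ball of radius less than $\frac32\lm_1$ about $0$, and this gives the assertions.

Otherwise every $\alpha$ has the form $\pm\beta^n$ or $\pm\bar\beta^n$ for one $\beta\in\OO$, and distinct solutions have distinct $n\geq1$. The Lucas number $w_n$ of $(\beta,\bar\beta)$ divides $b$, so $|w_n|\leq2$. Let $A$ and $B\geq2$ be the trace and norm of $\beta$, which are coprime. Then $w_4=A(A^2-2B)$ and $w_6=w_3A(A^2-3B)$ are at least $3$ in absolute value. So $n$ is divisible by neither $4$ nor $6$. Lemma \ref{bhv} now gives $n\in\{1,2,3,5,7,10,13\}$, and $n\leq3$ if $D>1364$.
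\end{proof}

\section{Real quadratic fields and the small solutions}

We say that two solutions are in the same \emph{class} if their vectors $v$ are congruent modulo $2L$. There are four classes. In each of them $x^2+D=dy^2$ with a fixed $d\mid pq$ and an integer $y>0$, and $y$ is even exactly when $b=1$. The zero class has $d=1$.

To $-x$ we attach the point $(-v,\pi-\theta)$. The kernel of $\Lm\to L/2L$ is $2\Lm+\BZ(0,\pi)$. So we can, and in this section do, choose the signs of the solutions in a class so that their points are congruent modulo $2\Lm$. Define $\sigma$ by $x+y\sqrt d=\sqrt D\,e^\sigma$. Then $\cosh\sigma=t$ and $\sinh\sigma=\cot\theta$.

\begin{lem}\label{pell}
A class with $d=1$ contains at most one solution. Let $\mathcal S$ be a set of at least two solutions in one class. Then the numbers $e^{\sigma-\sigma'}$ for pairs in $\mathcal S$ generate a cyclic group of units of norm $1$ in $\BQ(\sqrt d)$. Let $\ep>1$ be its generator and $a=\ep+\ep^{-1}\geq3$. Fix $x\in\mathcal S$ and put $x(n)+y(n)\sqrt d=(x+y\sqrt d)\ep^n$. Then:
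\begin{itemize}
\item[(a)] All $y(n)$ are positive integers. If $a$ is odd, then $D$ is even.
\item[(b)] If $b=1$ throughout $\mathcal S$, then $a\equiv2\pmod4$ and all $y(n)$ are even.
\item[(c)] If both values of $b$ occur in $\mathcal S$, then $4\mid a$.
\end{itemize}
\end{lem}
\begin{proof}
For two solutions in the class, the point $(\xi-\xi')/2$ lies in $\Lm$. It belongs to an element of some norm $N_0$ and imaginary part $c\sqrt D/2$, with $c\in\BZ$. Comparing coordinates shows that $g=\sqrt{NN'}/N_0$ is an integer. By (\ref{sin}),
\begin{equation}\label{trace}
2\cosh(\sigma-\sigma')=2+\frac{4\sin^2\frac12(\theta-\theta')}{\sin\theta\sin\theta'}=2+\frac{4c^2g}{bb'}\in\BZ.
\end{equation}
So $e^{\sigma-\sigma'}=(x+y\sqrt d)(y'\sqrt d-x')/D$ is a positive unit. It equals $1$ if $d=1$, and has norm $1$ if $d>1$.

If $D$ is odd, the last formula shows that these units lie in $\BZ[\sqrt d]$, so $a$ is even. If $a$ is even, then $\ep\in\BZ[\sqrt d]$. If $a$ is odd, then $d\equiv5\pmod8$ and $4\mid D$, so $(x+y\sqrt d)/2$ is an algebraic integer. This proves (a).

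The units of norm $1$ with trace $\equiv2\pmod4$ are exactly those lying in $\BZ[2\sqrt d]$. They form a group, and multiplication by them preserves the parity of $y$. With (\ref{trace}) this gives (b). If $bb'=2$, the trace (\ref{trace}) is even and the parity of $y$ changes, so the trace is divisible by $4$. A power of $\ep$ can have such a trace only if $4\mid a$.
\end{proof}

In the situation of the lemma, write $\ep^n=a_n/2+U_n\sqrt d$ and $u_n=U_n/U_1\in\BZ$. Put $G=\gcd(y(0),y(1))$ and $z_n=y(n)/G$. Then $z_{n+1}+z_{n-1}=az_n$, consecutive terms are coprime, and $z_n=z_*\cosh(\sigma+n\log\ep)$ with $z_*=\sqrt{D/d}/G$. The following identities are easily verified:
\begin{gather}
z_{n+j}+z_{n-j}=a_jz_n,\qquad z_{n+j}-z_{n-j}=u_j(z_{n+1}-z_{n-1}),\label{sum}\\
\gcd(z_{n+j},z_n)=\gcd(u_j,z_n),\qquad u_j\mid z_{n+j}^2-z_n^2,\label{gcd}\\
x(n+j)y(n)-x(n)y(n+j)=DU_j,\label{cross}\\
DU_1^2=G^2(az_nz_{n+1}-z_n^2-z_{n+1}^2).\label{inv}
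\end{gather}
For (\ref{gcd}) one uses $z_{n+j}=u_jz_{n+1}-u_{j-1}z_n$ and $u_{j-1}^2\equiv1\pmod{u_j}$. For $r\in\{p,q\}$, the binomial theorem gives
\begin{equation}\label{lte}
\ord_rU_{jn}=\ord_rU_j+\ord_rn\qquad\text{if $\ord_rU_j>0$, or if $r\mid d$ and $r\geq5$.}
\end{equation}

\begin{lem}\label{five}
A class contains at most five small solutions, except that the class with $d=3$ contains six when $(D,p,q)=(11,3,5)$. For that triple the class with $d=15$ contains four.
\end{lem}
\begin{proof}
Suppose that a class has at least six small solutions, and apply Lemma \ref{pell} to the set of them. Let $I$ be the set of their indices and $M\geq5$ its diameter. The terms $z_n$, $n\in I$, are distinct. Since $e^{|\sigma|}<2T$, we have $\ep^M<10700^2$, and so $a\leq40$.

The squarefree part $d$ of $a^2-4$ divides $pq$. Let $r$ be its largest prime factor, and let $r'$ be the other one of $p,q$. Choose $n_r,n_{r'}\in I$ at which $\ord_rz_n$ and $\ord_{r'}z_n$, respectively, are maximal. Let $J$ consist of the terms $z_n$ for four other indices $n\in I$. By (\ref{gcd}), the $r$-part of $z_n\in J$ is the smaller of the $r$-parts of $u_{n-n_r}$ and $z_{n_r}$, and likewise for $r'$. By Lemma \ref{pell}, the only other possible factor of $z_n$ is a single $2$, and this requires $4\mid a$.

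It follows from (\ref{lte}) that the part prime to $r'$ of each term of $J$ divides the number $C$ in the table below. (For $r=3$ we use $u_3=15,99,195$ when $a=4,10,14$.)
\[
\begin{array}{c|cccccccccccc}
a&3&4&5&6&7&8&10&12&14&18&34&38\\\hline
d&5&3&21&2&5&15&6&35&3&5&2&10\\
M\leq&19&14&11&10&9&8&8&7&7&6&5&5\\
C&5&18&7&8&5&10&9&14&3&5&4&5
\end{array}
\]
The other $a\leq40$ for which $d$ has at most two prime factors are $a=9,11$, where $M\leq8<r$, and $a=15,16,20,21,23,24,25,27,29,30,36,39$, where $M\leq6<r$. For these we take $C=2$.

Let $\rho\geq2$ be the least positive index with $r'\mid u_\rho$. The terms divisible by $r'$, if there are any, occupy one residue class of indices modulo $\rho$. If $r'=2$, then $a$ is even and $\rho=2$. By (\ref{lte}), the terms of $J$ divisible by $r'$ have the form $Qc$ with $c\mid CF$. Here $Q$ is a fixed power of $r'$, and $F$ is the largest power of $r'$ not exceeding $M/\rho$.

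Shift the indices so that $z_0$ is a least term. Every value of the sequence other than $z_0,z_1,z_{-1}$ is then at least $2a-1$. Also $z_n\leq Tz_0$ for $n\in I$.

\medskip
\emph{Step 1. At most two terms of $J$ are divisible by $r'$.}
Suppose there are three. For two of them $\sigma$ has the same sign, so their ratio is at least $a_\rho/2$. Thus $a_\rho/2\leq CF\leq CM/\rho$.

Let $\rho\geq3$. For $a\geq5$ we have $CM/3<33<a_3/2$. For $a=3,4$ we have $F=1$ and $C<a_3/2$. So $\rho=2$, that is, $r'\mid a$. This excludes $a=5,8$, where $r'=3$. For $a=7$ and $a\geq9$ we have $CM<a^2-2=a_2$. Three cases remain. In each, we apply (\ref{sum}) to the outer two of the three terms, whose indices differ by $2j$ with $j\geq2$. If $j=2$, the third term lies midway between them.

Let $(a,r')=(6,3)$. The terms are multiples of $3$ dividing $72$. The sum of the outer two is a multiple of $102$ if $j=2$, and at least $198$ if $j\geq3$. Both are impossible.

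Let $(a,r')=(3,3)$. The terms lie in $\{3,9,15,27,45,135\}$. Parity excludes $j=2$. If $j=3$, the difference of the outer two is divisible by $8$, so they are $3,27$ or $15,135$; but their sum must be divisible by $18$. If $j\geq4$, the sum is a multiple of $\lcm(6,a_j)>180$, which is impossible.

Let $(a,r')=(4,2)$. Here $G$ is odd and $D\equiv7\pmod8$, so the terms are multiples of $4$ dividing $144$. If $j\geq4$, the sum would be at least $388$. If $j=3$, the sum is divisible by $52$, which leaves the pairs $(4,48)$, $(16,36)$, $(12,144)$; none has difference divisible by $15$. If $j=2$, the three terms are $8,4,48$ or $24,12,144$. The latter would give the consecutive terms $9,12$. The former gives $z_0=3$, and the terms up to $3T$ are
\[
3,4,8,13,29,48,108,179,403,668,1504,2493,5613,9304.
\]
Only five of these are composed of $2$ and $3$. This completes Step 1.

\medskip
Thus at least two terms of $J$ are prime to $r'$, and these divide $C$.

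\medskip
\emph{Step 2. The case $a\geq9$, $a\neq10$.}
Here $C<2a-1$, and no sum of two distinct divisors of $C$ is a multiple of $a$. Hence exactly two terms of $J$ are prime to $r'$, and they are equal to $z_0$ and one of its neighbours. The other two are divisible by $r'$. It follows that $\rho\geq3$, so $r'$ is odd and $F=1$. Taking $n_{r'}$ into account, we get $2\rho\leq M\leq8$. This excludes $a=12$, where $r'=\rho=5$.

Write the other two terms as $Qc,Qc'$ with distinct divisors $c,c'$ of $C$. In $u_3=(a-1)(a+1)$ and in $u_4=a(a^2-2)$, one of the two factors is prime to $r'$. By (\ref{gcd}), such a factor of $u_\rho$ divides $c^2-c'^2$. But $C^2-1<a-1$ unless $a=18$. For $a=18$, none of $17,18,19,322$ divides $|c^2-c'^2|=24$. So this case does not occur.

\medskip
\emph{Step 3. The remaining values of $a$.}
If $a=3,5,7$, the sequence contains $1$ and $r$. This is impossible for $a=5$. For $a=3,7$ it has consecutive terms $1,2$, and (\ref{inv}) gives $D=4G^2$. Since $G$ is odd, it is composed of $p$ and $q$. Thus $G=1$ and $D=4$, contrary to (\ref{A}).

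If $a=10$, two distinct terms divide $9$. This forces two consecutive odd terms, so all terms are odd. Then the four terms of $J$ all divide $9$, which is absurd.

If $a=6$, two distinct terms divide $8$. This forces the consecutive terms $4,1,2$. The terms up to $T$ are
\[
1,2,4,11,23,64,134,373,781,2174,4552.
\]
For any $r'$, at most five of them are composed of $2$ and $r'$.

For $a=4,8$ we have $U_1=1$ and $G$ is odd. So (\ref{inv}) gives $G=1$ and $D=az_nz_{n+1}-z_n^2-z_{n+1}^2$.

If $a=8$, two distinct terms divide $10$. This forces the consecutive terms $1,2$ or $1,5$ or $2,5$, so $D=11$, $14$ or $51$. Only $D=11$ satisfies (\ref{A}) and is prime to $d=15$. The terms up to $T$ are
\begin{equation}\label{list15}
1,2,6,15,47,118,370,929,2913,
\end{equation}
and only four of them give solutions.

If $a=4$, two distinct terms divide $18$. Suppose both are multiples of $3$. Their indices differ by a multiple of $3$, and hence by exactly $3$, as $a_3/2=26>18$. Then $z_{n+3}+4z_n=15z_{n+1}$ shows that they are $3$ and $18$, and that $2$ is a term. So $z_0\leq2$ in any case. There are therefore consecutive terms $1,1$ or $1,2$ or $2,3$, and $D=2$, $3$ or $11$. Only $D=11$ satisfies (\ref{A}) and is prime to $d=3$. The terms up to $2T$ are
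\[
2,3,5,10,18,37,67,138,250,515,933,1922,3482,7173.
\]
Six of them give solutions if $r'=5$, and at most four otherwise.

Finally, for $(D,p,q)=(11,3,5)$ the class number is $1$, so a class is determined by $d$. The solutions $x=2,7$ have $d=15$ and give the fundamental unit $4+\sqrt{15}$. Hence this class has the sequence (\ref{list15}).
\end{proof}

For Theorem \ref{thm2} we need two more consequences of (\ref{lte}). We call $v^{(r)}$ the $r$-coordinate of a solution.

\begin{lem}\label{coord}
Let $r\in\{p,q\}$.
\begin{itemize}
\item[(a)] If three solutions in one class have $r$-coordinates $c_1\leq c_2\leq c_3$ with $c_1>\log3$, then $c_2\leq c_1+\tau$.
\item[(b)] Suppose that a class contains two solutions with $|\sigma-\sigma'|\leq\tau$, and that $r\mid d$. Then at most one solution in the class has $r$-coordinate greater than $7\tau$.
\end{itemize}
\end{lem}
\begin{proof}
Apply Lemma \ref{pell} to the whole class. By Lemma \ref{height}, any two indices $n,n'$ of solutions differ by less than $2H$. Since $r\nmid D$, (\ref{cross}) gives
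\[
\ord_rU_{n-n'}\geq\min\{\ord_ry(n),\ord_ry(n')\},
\]
with equality if the two orders are different.

(a) Let $n_i$ be the indices and $k_i=\ord_ry(n_i)$. We may assume that $k_1<k_2$. Put $j=n_2-n_1$ and $n=n_3-n_2$. Then $\ord_rU_j=k_1$, and (\ref{lte}) applies because $c_1>\log3$. Thus
\[
k_2\leq\ord_rU_n\leq\ord_rU_{jn}=k_1+\ord_rn.
\]
Hence $c_2-c_1=2(k_2-k_1)\log r\leq2\log(2H)\leq\tau$.

(b) Let $\ep^j=e^{|\sigma-\sigma'|}$. If $r\leq3$, then $\ord_rU_{3j}>0$, so (\ref{lte}) applies to $U_{3j}$ in all cases. For any two solutions in the class, the smaller order $\ord_ry$ is therefore at most $\ord_rU_{3j}+\ord_r(n-n')$. The $r$-part of the corresponding $dy^2$ is at most $d(2U_{3j})^2(2H)^2<\ep^{6j}e^\tau\leq e^{7\tau}$.
\end{proof}

\section{Proof of the Theorems}

\begin{proof}[Proof of Theorems \ref{thm3} and \ref{thm1}]
Parts (i)--(iii) of Theorem \ref{thm3} are contained in Lemmas \ref{large} and \ref{bigV}. By Lemmas \ref{pell} and \ref{five}, there are at most $1+15=16$ small solutions.

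If $D>5\cdot10^8$, the small solutions have $|v|\leq\lm_1+\log(4T^2)<2\lm_1$. The ball of this radius is a square. Cut it into $16$ equal closed squares. Each has diameter less than $\lm_1$, and four of them contain the origin. So the ball contains at most $12$ nonzero points of $L$, and there are at most six small solutions. If $D\leq5\cdot10^8$ and $q>2\cdot10^{16}$, then $q>T^2D$. The small solutions then have $l=0$, and Lemma \ref{one} applies. This proves (iv).

The total is at most $4+7=11$ if $V>10^8$. Otherwise it is at most $4+4+16=24$, and at most $4+4+6=14$ under either of the additional conditions. Theorem \ref{thm1} now follows from Lemma \ref{red}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We first show that the bound is attained. For $D=4n(n+1)-1$ we have
\[
\begin{array}{c|c@{\qquad\qquad}c|c}
x&x^2+D&x&x^2+D\\\hline
1&4n(n+1)&2n^2+2n-1&4n^2(n+1)^2\\
2n-1&8n^2&4n^2+2n-1&16n^3(n+1)\\
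2n+1&8n(n+1)&4n^2+6n+1&16n(n+1)^3\\
2n+3&8(n+1)^2&&
\end{array}
\]
If $n=q$ is a Mersenne prime and $p=2$, these are seven solutions. The prime $q=2^{9689}-1$ gives $D>10^{5000}$.

Now assume (\ref{A}), and suppose that there are at least eight solutions.

\medskip
\emph{Case 1. $D>10^{5000}$.}
Put $\lm=\lm_1$. Then $\lm>11511$ and $V\geq\pi\lm^2/2>10^8$. By Lemmas \ref{large} and \ref{bigV}, there are exactly four large solutions, and the other four have vectors $\pm\eta,\pm\zeta,\pm(\eta+\zeta),\pm(\eta-\zeta)$ for a basis $\eta,\zeta$ of $L$. Also $V\leq\pi\lm_1\lm_2<4\lm^2$, which gives
\[
\tau<\lm/45.
\]
By Lemma \ref{mod3}, every large solution has $|v|\geq\frac32\lm$.

The vectors $\eta,\zeta,\eta\pm\zeta$ have norms in $[\lm,\lm+\tau]$. Hence
\[
\sum_{r=p,q}|\eta^{(r)}-\zeta^{(r)}|=|\eta+\zeta|+|\eta-\zeta|-|\eta|-|\zeta|\leq2\tau.
\]
Each summand is the $r$-coordinate of one of $\eta\pm\zeta$. The two summands cannot belong to the same vector, as $2\tau<\lm$. So, for each $r$, one of $\eta\pm\zeta$ has $r$-coordinate $\eta^{(r)}+\zeta^{(r)}\in[\lm-2\tau,\lm+\tau]$, and both $\eta^{(r)}$ and $\zeta^{(r)}$ are within $2\tau$ of $\lm/2$. We draw two conclusions.

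\begin{itemize}
\item[(A)] \emph{The class of $\eta$ contains at most two large solutions. If it contains two, each has a coordinate at most $\lm/2+3\tau$. The same holds for $\zeta$.}

Indeed, by Lemma \ref{coord}(a), for each $r$ at most one solution in the class has $r$-coordinate greater than $\lm/2+3\tau$. Every large solution has such a coordinate.

\item[(B)] \emph{The class of $\eta+\zeta$ contains at most one large solution, and this has a coordinate at most $7\tau$.}

Indeed, the solutions $\eta\pm\zeta$ lie in this class, so $d>1$, and they have $|\sigma-\sigma'|\leq2\log(2H^2/5)<\tau$. Take $r\mid d$. One of these two solutions has $r$-coordinate greater than $7\tau$. By Lemma \ref{coord}(b), every large solution in the class has $r$-coordinate at most $7\tau$. Its other coordinate then exceeds $\lm+2\tau$. By Lemma \ref{coord}(a), applied to the other prime, this can happen only once.
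\end{itemize}

Let $x_1<\dots<x_4$ be the large solutions, taken positive, and let $\Pi$ be the intersection of $\Lm$ with their plane. Put $h=m_1-\log4$, so that $h>\lm+22\tau$. Lemma \ref{gap} gives $t_3<Ht_1$, and therefore
\[
h\leq|v_i|\leq h+\tau\qquad(i=1,2,3).
\]

Suppose first that $\xi_i\equiv\xi_j\pmod{2\Pi}$ with $i<j\leq3$. The zero class has at most one solution, so by (B) the common class is that of $\eta$ or $\zeta$. Applying (\ref{low}) to $(\xi_i\pm\xi_j)/2$, we get
\[
\sum_{r=p,q}\max\{v_i^{(r)},v_j^{(r)}\}=\tfrac12\bigl(|v_i+v_j|+|v_i-v_j|\bigr)\geq2h.
\]
So both maxima are at least $h-\tau>7\tau$. The two solutions receive the same sign in Section 5, whence $|\sigma_i-\sigma_j|\leq\log(2t_3/t_1)<\tau$. Since both coordinates of $\eta$ and of $\zeta$ also exceed $7\tau$, this contradicts Lemma \ref{coord}(b).

Thus the primitive points $\xi_1,\xi_2,\xi_3$ represent the three nonzero classes of $\Pi/2\Pi$. By (\ref{low}) and $\frac23(h+\tau)<h$, Lemma \ref{mod3} applies to the convex hull of $\pm\xi_1,\pm\xi_2,\pm\xi_3$. It shows that $\xi_3=\pm\xi_1\pm\xi_2$. Rename these points $\xi,\xi',\xi''$ so that $\xi\equiv\xi_4\pmod{2\Pi}$. The class of $v$ contains two large solutions, so it is that of $\eta$ or $\zeta$. By (A) it contains neither $v'$ nor $v''$. As $v'+v''\equiv v\pmod{2L}$, these two lie in the other two nonzero classes. We may assume that $v'$ is in the class of $\eta+\zeta$.

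By (B), $v'^{(r)}\leq7\tau$ and $v'^{(r')}\geq h-7\tau$, where $\{r,r'\}=\{p,q\}$. By (A), one coordinate of $v$ is at most $\lm/2+3\tau$. If this is $v^{(r)}$, then for one choice of sign
\[
|v\pm v'|\leq v^{(r)}+v'^{(r)}+|v^{(r')}-v'^{(r')}|\leq\lm+14\tau<m_1-\log16,
\]
contrary to (\ref{low}). If it is $v^{(r')}$, then for both signs
\[
|v\pm v'|\geq2(h-\lm/2-10\tau)>h+\tau\geq|v''|,
\]
contrary to $v''=\pm v\pm v'$. So Case 1 is impossible.

\medskip
\emph{Case 2. $D\leq10^{5000}$.}
We show that $q$ is bounded. All implied constants are absolute and effective. We have $V\ll\log p\log q$, so $\tau\ll\log\log(3q)$.

At least four solutions are not large. One of them, say $x_0$, has $v_0\neq0$, and $|v_0|\ll\tau$ by (\ref{notlarge}). By Lemma \ref{one}, two solutions $x,x'$ have $l\geq1$, so that $\theta,\theta'\ll q^{-1/2}$. By Lemma \ref{height}, there is a nontrivial relation $n_0v_0+nv+n'v'=0$ with integer coefficients of size $O(H^2)$. Then
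\[
n_0\theta_0+n\theta+n'\theta'=j\pi/3
\]
for an integer $j\ll H^2$. Suppose that $q$ is sufficiently large. If $n_0=0$, then $j=0$ and $\xi,\xi'$ are proportional, which is impossible. So $n_0\neq0$. Since $\alpha_0/\bar\alpha_0$ is not a root of unity,
\[
0<|n_0\theta_0-j\pi/3|\ll H^2q^{-1/2}.
\]
Now (\ref{mat}) for two logarithms gives $\log q\ll\tau^2\ll(\log\log q)^2$. This bounds $q$ and completes the proof.
\end{proof}

\end{document}
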